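# The nonasymptotic complexity of adaptive annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annealed particle methods sample a Boltzmann–Gibbs measure, and estimate its normalizing constant, by running Markov transitions at a sequence of temperatures. We determine how many transitions this takes when no schedule is given and the transitions are only known to have a spectral gap $\gamma$. The answer is governed by the total variation length $\Lambda$ of the annealing path. We design a Feynman–Kac particle model whose potentials and transitions both depend on the particles, and we prove concentration inequalities that are uniform in its number of steps. It samples with $(1+\Lambda)/\gamma$ transitions, up to logarithmic factors. With $O((1+\Lambda)^2/(\gamma\varepsilon^2))$ further transitions it estimates the normalizing constant to relative error $\varepsilon$. The energy may be unbounded and may have first-order phase transitions. For every energy with $\Lambda$ above a constant, there are transitions of gap $\gamma$ for which no annealing algorithm improves these rates. Up to a logarithm, $\Lambda$ is at most the square root of the relative entropy of the target, so the usual cost of a cold start is reduced quadratically. Fixed schedules, and adaptive schedules that never raise the temperature, can be exponentially more expensive.

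## Introduction

Sequential Monte Carlo samplers, also called population annealing or interacting simulated annealing, carry a cloud of particles from a simple reference measure to a Boltzmann–Gibbs measure [5]. Each step lowers the temperature, selects particles according to their energy, and moves them with a Markov transition that preserves the new measure. The same run estimates the normalizing constant $Z$, which gives a free energy in physics, a marginal likelihood in statistics and a count in combinatorics. The user must decide which temperatures to visit and how long to stay at each. A good schedule depends on the unknown measures, so it is usually chosen from the particles themselves.

Giraud and Del Moral [7] proved time-uniform concentration inequalities for fixed schedules, with a bounded energy and under Dobrushin contraction. They also treated a simplified adaptive model whose transitions run at the limiting temperatures. They posed as an open problem the nonasymptotic analysis of models in which the potentials and the transitions are both random. Beskos, Jasra, Kantas and Thiery [3] proved limit theorems for such models.

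Marion, Mathews and Schmidler [12, 13] obtained finite-sample bounds, including one for a rule based on the effective sample size. That bound requires bounded weights and mixing from individual starting points (see [10]), and it does not control the number of steps. Le Fay, Chopin and Vihola [10] need only a spectral gap, but take as given a schedule of $T$ measures with bounded successive $\chi^2$-divergences. They estimate $Z$ with $O(T^3/(\gamma\varepsilon^2))$ transitions and leave open whether $T^2$ suffices.

In approximate counting, Štefankovič, Vempala and Vigoda [14] showed that adaptive schedules of length about $\sqrt q$ exist, where $q=-\log Z$. To find them they sample at candidate temperatures, with warm starts supplied by a fixed schedule of length about $q$. Huber [8] and Kolmogorov [9] reduced the number of exact samples needed, and [9] contains a worst-case lower bound of order $q/\varepsilon^2$. Lengths of the annealing path have long guided the design of schedules under idealized mixing assumptions [4, 6, 15, 16].

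This article determines the cost of annealing under a spectral gap alone, for each energy function, and gives a fully adaptive particle model that attains it. The difficulty is that a population cannot see a low-energy region of tiny mass which takes over at the next temperature. A sample at that temperature would reveal the region. Producing such a sample requires a warm start, and whether the start is warm is precisely the question.

We resolve this by discarding the *better* half of the population. Selection then has bounded weights and targets the new measure conditioned on a set $A$ of high energies. After mutation, the fraction of particles in $A$ estimates the unconditioned mass of $A$, however cold the start was. A large fraction certifies that the start was warm. A small fraction tells the algorithm to step back.

Several ingredients have precedents. Bisection with tests at both temperatures appears in [14], and our ratio identity is of the bridge type of [2, 14]. Dominating the law of a particle on a good event is the method of [12]. The lower bounds perturb the law of the energy, as in [9], and hide a critical temperature, as in [14].

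After the statements, Section 1 collects estimates on spectral gaps and annealing paths. Section 2 defines and analyzes the particle model. Section 3 proves the lower bounds. The Appendix answers the question of [10].

## Statement of some results

Let $\mu_0$ be a probability measure on a measurable space $E$. Let $V:E\to[0,\infty)$ be an energy with $\mu_0(V)\le H$, where $H\ge2$ is known. We absorb the final inverse temperature into $V$ and put
$$\mu_\beta(dx)=Z_\beta^{-1}e^{-\beta V(x)}\mu_0(dx)\quad(0\le\beta\le1),\qquad Z=Z_1 .$$
For each $\beta$ we are given a Markov kernel $K_\beta$ with $\mu_\beta K_\beta=\mu_\beta$. We assume that, for a known $\gamma\in(0,1]$,
$$\|K_\beta f-\mu_\beta(f)\|_{L^2(\mu_\beta)}\le(1-\gamma)\|f-\mu_\beta(f)\|_{L^2(\mu_\beta)}. \tag{G}$$
The kernels need not be reversible, nor depend continuously on $\beta$.

The length of the path is
$$\Lambda=\Lambda(0,1),\qquad \Lambda(\beta,\beta')=\frac12\int_\beta^{\beta'}\mu_s\big(|V-\mu_s(V)|\big)\,ds .$$
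It is within a factor two of the communication barrier of [16]. With $D=\mathrm{KL}(\mu_1\,|\,\mu_0)\le q$, Lemma 5 gives
$$\Lambda\le\tfrac12\sqrt{(1+D)\log(1+H)}. \tag{0.1}$$

An *annealing algorithm* is a randomized procedure that accesses the model through two operations:

- it draws a state from $\mu_0$, at the cost of one relaxation time $1/\gamma$;
- it chooses $\beta$ and a state $x$ obtained earlier, and draws from $K_\beta(x,\cdot)$, at cost $1$.

Evaluations of $V$ and all other computations are free. A sampler must output one of the states it has obtained. This class contains simulated annealing, annealed importance sampling, tempered sequential Monte Carlo, and simulated and parallel tempering.

The particle model of Section 2.2 has $N$ particles and makes $m$ transitions per mutation. It does not need to know $\Lambda$. Let $n$ be its random number of steps and $\eta_n^N$ its final occupation measure. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are universal.

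**Theorem 1.** *Assume* (G). *Let $\delta\in(0,1/2)$, $N\ge C\log(H/\delta)$ and $m=\lceil C\gamma^{-1}\log(NH/\delta)\rceil$, with $C$ large enough.*

(a) *With probability at least $1-\delta$, the model reaches $\beta=1$ in $n\le40\Lambda+1$ steps. Its expected cost is $O((1+\Lambda)Nm\log H)$.*

(b) *For any $f$ with $\operatorname{osc}(f)\le1$ and any $y\ge0$,*
$$\mathbb P\Big(|\eta_n^N(f)-\mu_1(f)|>\sqrt{\frac y{2N}}+\frac1N\Big)\le2e^{-y}+\delta .$$
*The law of each final particle is within $\delta$ of $\mu_1$ in total variation. In particular, one can sample to accuracy $\delta$ at expected cost*
$$O\Big(\frac{1+\Lambda}{\gamma}\log^3\frac H\delta\Big).$$

(c) *For $\varepsilon\in(0,1]$, the estimator of Section 2.5 satisfies $|\log\widehat Z-\log Z|\le\varepsilon$ with probability at least $3/4$. Its expected cost is*
$$O\Big(\frac{(1+\Lambda)^2}{\gamma\varepsilon^2}+\frac{1+\Lambda}\gamma\log^3H\Big).$$

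For instance, let $E$ be finite and $\mu_0$ uniform. The standard spectral bound on the mixing time of $K_1$ is $\gamma^{-1}\log(1/\min_x\mu_1(x))$, which is at least $\gamma^{-1}\log|E|$. If the gap holds along the whole path, then (0.1) and Theorem 1 give a sampler of cost $\gamma^{-1}\sqrt{\log|E|}$, up to powers of $\log(H/\delta)$, whatever the energy.

Both rates are optimal for each individual energy.

**Theorem 2.** *There is a universal $\Lambda_0$ such that the following holds for every pair $(\mu_0,V)$ with $\Lambda\ge\Lambda_0$.*

(a) *Let $\gamma\le1/40$. There are reversible kernels satisfying* (G) *for which every annealing algorithm that samples $\mu_1$ to total variation accuracy $1/4$ has expected cost at least $c\Lambda/\gamma$.*

(b) *Let $\gamma,\varepsilon\in(0,1]$. There is a second reference measure $\mu_0'$, with $e^{-6\varepsilon}\le d\mu_\beta'/d\mu_\beta\le e^{6\varepsilon}$ for all $\beta$, and there are reversible kernels satisfying* (G) *in both models, with the following property. Every annealing algorithm that estimates $\log Z$ within $\varepsilon$, with probability at least $3/4$ in both models, has expected cost at least $c\Lambda^2/(\gamma\varepsilon^2)$ in the original one.*

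An algorithm has a *fixed schedule* if its list of operations and temperatures is chosen in advance, possibly at random. It may still choose adaptively which states to move. It is *monotone* if the values of $\beta$ it uses never decrease, a draw from $\mu_0$ counting as $\beta=0$. The adaptive rule of [7] and the effective sample size rule are monotone. The last result shows that our model must both adapt and step back.

**Theorem 3.** *Let $H$ be large enough and $\gamma\le1/40$. There are two families of models, with $V\le H$ and satisfying* (G), *with the following properties.*

(a) *In the first, $\Lambda\le2+2\log H$. Every algorithm with a fixed schedule that samples to accuracy $1/4$ in all these models has expected cost at least $cH/(\gamma\log H)$.*

(b) *In the second, $\Lambda\le1$. Every monotone algorithm that estimates $\log Z$ within $1$, with probability at least $3/4$ in all these models, has expected cost at least $cH/(\gamma\log H)$ in one of them.*

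Theorem 1 solves both problems at cost $O(\gamma^{-1}\log^4H)$.

These results have two limits. Condition (G) is a global gap, so they do not address multimodal models that mix only locally. Also, Theorem 2 chooses the kernels, and particular kernels with more structure may allow faster algorithms.

Theorem 1 is proved in Sections 2.4 and 2.5, Theorem 2 in Section 3.2, and Theorem 3 in Section 3.3.

## 1. Some preliminaries

### 1.1. Basic notation

We write $\mu(f)=\int f\,d\mu$, $\operatorname{osc}(f)=\sup f-\inf f$ and $\|\mu-\nu\|_{\rm tv}=\sup_A|\mu(A)-\nu(A)|$. Inequalities between measures hold set by set. For $G\ge0$, we denote by $G\mu$ the measure with density $G$ with respect to $\mu$, and we put $\Psi_G(\mu)=G\mu/\mu(G)$.

We use Hoeffding's inequality in the following form. An average of $N$ independent variables with values in an interval of length one deviates from its mean by more than $t$ with probability at most $2e^{-2Nt^2}$.

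### 1.2. Spectral gap estimates

**Lemma 4.** *Let $K$ leave $\mu$ invariant and satisfy* (G). *Put $M=K^m$ and $\rho=(1-\gamma)^m$.*

(i) *Let $\pi\le\omega\mu$ be a measure of mass $p\le1$. Then $\pi(|Mf-\mu(f)|)\le\omega\rho$ whenever $\operatorname{osc}(f)\le1$. The density $u=d(\pi M)/d\mu$ satisfies*
$$\|u-p\|_{L^2(\mu)}\le\omega\rho,\qquad(\pi M)(u>2)\le2\omega^2\rho^2 .$$

(ii) *For every measurable set $A$, we have $\mu\big(1_A\,|M1_A-\mu(A)|\big)\le\rho\,\mu(A)$.*

(iii) *The average of $f$ over $L$ consecutive states of the stationary chain has variance at most $2\operatorname{Var}_\mu(f)/(\gamma L)$.*

*Proof.* Both $M$ and its adjoint $M^*$ contract centered functions by $\rho$ in $L^2(\mu)$, and $u=M^*(d\pi/d\mu)$. This gives the first two bounds in (i). The third follows from $u\le2(u-p)^2$ on $\{u>2\}$. By Cauchy–Schwarz, the left side of (ii) is at most $\sqrt{\mu(A)}\cdot\rho\sqrt{\mu(A)}$. For (iii), sum the covariance bounds $(1-\gamma)^{|i-j|}\operatorname{Var}_\mu(f)$. ∎

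Part (ii) is a form of the expander mixing lemma [1]. Started from $\mu(\cdot\,|A)$, the chain is in $A$ at time $m$ with probability $\mu(A)\pm\rho$, however small $\mu(A)$ is.

### 1.3. The length of an annealing path

**Lemma 5.** *The bound* (0.1) *holds. Moreover, for $\beta\le\beta'$ and any real $v$,*
$$\|\mu_\beta-\mu_{\beta'}\|_{\rm tv}\le\Lambda(\beta,\beta')\le H(\beta'-\beta), \tag{1.1}$$
$$\mu_\beta(V\le v)\;\mu_{\beta'}(V\ge v)\le e^{-\Lambda(\beta,\beta')}. \tag{1.2}$$

*Proof.* Put $\lambda(s)=\frac12\mu_s(|V-\mu_s(V)|)$ and $\sigma^2(s)=\operatorname{Var}_{\mu_s}(V)=-\frac d{ds}\mu_s(V)$. The triangle inequality gives
$$\lambda(s)\le\mu_s(|V-v|)\quad\text{for every }v. \tag{1.3}$$
In particular $\lambda(s)\le\mu_s(V)\le H$. Since $|\frac d{ds}\mu_s(A)|=|\operatorname{Cov}_{\mu_s}(1_A,V)|\le\lambda(s)$, we obtain (1.1).

Next, $\int_0^1\sigma^2\le H$, and integration by parts gives $\int_0^1s\,\sigma^2(s)\,ds=-\mu_1(V)-\log Z=D$. Hence
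$$2\Lambda\le\int_0^1\sigma\le\Big(\int_0^1(s+H^{-1})\sigma^2(s)\,ds\Big)^{1/2}\Big(\int_0^1\frac{ds}{s+H^{-1}}\Big)^{1/2},$$
which yields (0.1).

For (1.2), assume that both probabilities are positive. Let $w_-(s)$, $w_0$ and $w_+(s)$ be the integrals of $e^{-s(V-v)}$ against $\mu_0$ over $\{V<v\}$, $\{V=v\}$ and $\{V>v\}$. Then $w_-$ is nondecreasing and $w_+$ is nonincreasing. On $[\beta,\beta']$, (1.3) gives
$$\lambda\le\frac{w_-'-w_+'}{w_-+w_0+w_+}\le\frac{w_-'}{w_-+w_0+w_+(\beta')}+\frac{-w_+'}{w_-(\beta)+w_0+w_+}.$$
The integrals of the last two terms are at most $-\log\mu_{\beta'}(V\ge v)$ and $-\log\mu_\beta(V\le v)$, respectively. ∎

## 2. An adaptive temperature schedule

### 2.1. Feynman–Kac representation

For $a\ge0$ and $\Delta\in[0,1]$, define the potential
$$G_{a,\Delta}=e^{-\Delta(V-a)}1_{\{V\ge a\}}\in[0,1].$$
Let $\beta'=\beta+\Delta$, $G=G_{a,\Delta}$ and $A=\{V\ge a\}$. When $\mu_0(A)>0$, direct computation gives
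$$G\mu_\beta=\mu_\beta(G)\,\mu_{\beta'}(\cdot\,|A)\le\mu_{\beta'}(\cdot\,|A), \tag{2.1}$$
$$\frac{Z_{\beta'}}{Z_\beta}=e^{-\Delta a}\,\frac{\mu_\beta(G)}{\mu_{\beta'}(A)}. \tag{2.2}$$
Thus selection by $G$ produces $\mu_{\beta'}(\cdot\,|A)$, and mutation has to restore the low energies.

Put $R=\lceil40H\rceil$. Inverse temperatures and thresholds are taken from the grids
$$\mathcal T=\{0,1/R,\dots,1\},\qquad\mathcal A=\{0,1/8,\dots,R/8\}.$$
The class $\mathcal G=\{G_{a,\Delta}:a\in\mathcal A,\ \Delta\in\mathcal T\}$ has at most $(R+1)^2$ elements. It contains the indicators of the sets $\{V\ge a\}$. We write $M_\beta=K_\beta^m$ and $\rho=(1-\gamma)^m$.

### 2.2. The interacting particle model

Start at $\beta_0=0$ with $N$ independent draws from $\mu_0$. Given a population at $\beta=\beta_k<1$, with occupation measure $\eta^N=\eta_k^N$, the next step is as follows.

**Threshold.** Let $a=a_k$ be the largest element of $\mathcal A$ with $\eta^N(V\ge a)\ge1/2$.

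**Trials.** To try a grid point $\beta'>\beta$, put $G=G_{a,\beta'-\beta}$.

1. If $\eta^N(G)<1/4$, reject $\beta'$.
2. Otherwise draw $N$ independent trial particles from $\Psi_G(\eta^N)M_{\beta'}$. Accept $\beta'$ if at least a quarter of them lie in $\{V\ge a\}$, and reject it if not.

**Bisection.** Start from $\beta_-=\beta$ and $\beta_+=1+1/R$. While $\beta_+-\beta_->1/R$, try a grid point nearest to their midpoint. It replaces $\beta_-$ if accepted and $\beta_+$ if rejected.

**Selection and mutation.** If $\beta_-=\beta$, halt. Otherwise put $\beta_{k+1}=\beta_-$ and $G_k=G_{a_k,\beta_{k+1}-\beta_k}$. Draw the next population as $N$ fresh independent particles from
$$\Psi_{G_k}(\eta_k^N)\,M_{\beta_{k+1}}.$$

The run ends when it halts or when it has produced a population at $\beta=1$. It attempts at most $R$ steps, each of cost $O(Nm\log H)$.

With the threshold frozen at $a=0$, the second test is void. One then recovers the fully adaptive rule of [7], with multinomial selection and increments on a grid. That rule divides $Z_\beta$ by a constant at each step, so it takes order $q$ steps.

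### 2.3. A domination analysis

The particles are dependent, and their temperature is correlated with them. We therefore work with the mean of their law on a good event, separately at each grid point.

If the run produces a population at $\beta$, its particles are conditionally independent with law $\Phi_\beta M_\beta$. Here $\Phi_\beta$ is the selected measure $\Psi_{G_k}(\eta^N_k)$ of the preceding step, and $\Phi_0=\mu_0$. The word *population* never refers to trial particles.

We define *faults* by induction on $\beta\in\mathcal T$. Let $\Omega_\beta$ be the event that the run produces a population at $\beta$ and has no fault at a smaller grid point. This event is determined before the population at $\beta$ is drawn. Put
$$\pi_\beta=\mathbb E[1_{\Omega_\beta}\Phi_\beta],\qquad u_\beta=\frac{d(\pi_\beta M_\beta)}{d\mu_\beta}.$$
The density exists by Lemma 6, which is part of the same induction. On $\Omega_\beta$, let $\eta^N$ be the occupation measure at $\beta$. There is a fault at $\beta$ if $\Omega_\beta$ occurs together with one of the following.

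- **(F1)** A particle of the population lies in the deterministic set $\{u_\beta>2\}$.
- **(F2)** $|\eta^N(g)-\mu_\beta(g)|>1/20$ for some $g\in\mathcal G$.
- **(F3)** In a trial of some $\beta'$ made from $\beta$, the fraction of trial particles in $\{V\ge a\}$ differs from $\mu_{\beta'}(V\ge a)$ by more than $1/20$.

Let $\Omega_\beta^\circ$ be the part of $\Omega_\beta$ on which (F1) does not occur.

**Lemma 6.** *With $\omega=40(R+1)^2$, every $\beta\in\mathcal T$ satisfies*
$$\pi_\beta\le\omega\mu_\beta,\qquad\mathbb E[1_{\Omega_\beta^\circ}\,\eta^N]\le2\mu_\beta. \tag{2.3}$$
*The second bound also holds with $\eta^N$ replaced by the Dirac mass at the first particle.*

*Proof.* Suppose that the first bound holds at $\beta$. On $\Omega_\beta$, each particle has the unnormalized law $u_\beta\mu_\beta$. On $\Omega^\circ_\beta$, it lies in $\{u_\beta\le2\}$. This gives the remaining assertions at $\beta$.

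The first bound is clear at $0$. Let $\beta'>0$ and assume (2.3) at all smaller grid points. On $\Omega_{\beta'}$, the preceding step started from some $\beta<\beta'$ with some threshold $a$, had no fault, and accepted $\beta'$. Hence, with $G=G_{a,\beta'-\beta}$,
$$\eta^N(G)\ge1/4,\qquad\mu_{\beta'}(V\ge a)\ge1/5 .$$
By (2.3) and (2.1), each such pair $(\beta,a)$ contributes to $\pi_{\beta'}$ at most
$$4\,G\,\mathbb E[1_{\Omega_\beta^\circ}\eta^N]\le8\,G\mu_\beta\le8\,\mu_{\beta'}(\cdot\,|V\ge a)\le40\,\mu_{\beta'} .$$
There are at most $(R+1)^2$ pairs. ∎

The factor $\omega$ is the price of adaptation. Each mutation reduces it to $2$, so it does not accumulate over the steps.

**Lemma 7.** *The probability that the run has a fault is $O(NR^5\rho+R^3e^{-N/800})$.*

*Proof.* Fix $\beta$. By Lemmas 4(i) and 6, (F1) has probability at most $2N\omega^2\rho^2$.

For $g\in\mathcal G$, the same lemmas and Markov's inequality give
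$$\mathbb P\big(\Omega_\beta,\ |\Phi_\beta M_\beta(g)-\mu_\beta(g)|>1/40\big)\le40\,\omega\rho .$$
Conditionally on the past, $\eta^N(g)$ differs from $\Phi_\beta M_\beta(g)$ by more than $1/40$ with probability at most $2e^{-N/800}$. So (F2) has probability at most $(R+1)^2(40\omega\rho+2e^{-N/800})$.

For (F3), fix $a$ and $\beta'$, and write $A=\{V\ge a\}$ and $G=G_{a,\beta'-\beta}$. If this trial draws particles, then $\eta^N(G)\ge1/4$. The conditional mean of their fraction in $A$ therefore differs from $\mu_{\beta'}(A)$ by at most
$$Y=4\,\eta^N\big(G\,|M_{\beta'}1_A-\mu_{\beta'}(A)|\big).$$
By (2.3), (2.1) and Lemma 4(ii),
$$\mathbb E[1_{\Omega_\beta^\circ}Y]\le8\,\mu_\beta\big(G\,|M_{\beta'}1_A-\mu_{\beta'}(A)|\big)\le8\rho .$$
This needs no lower bound on $\mu_{\beta'}(A)$, and it is trivial if $A$ is null. Markov's and Hoeffding's inequalities now bound the probability of (F3) on $\Omega_\beta^\circ$ by $(R+1)^2(320\rho+2e^{-N/800})$. It remains to sum over the $R+1$ values of $\beta$. ∎

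**Lemma 8.** *A run without a fault reaches $\beta=1$ in $n\le40\Lambda+1$ steps. For every $k<n$ it satisfies*
$$\mu_{\beta_k}(G_k)\ge1/5,\qquad\mu_{\beta_{k+1}}(V\ge a_k)\ge1/5. \tag{2.4}$$

*Proof.* Consider a step from $\beta<1$. We have $\eta^N(V\ge R/8)\le8H/R+1/20<1/2$, so $a<R/8$. Put $A=\{V\ge a\}$ and $B=\{V<a+1/8\}$. By the choice of $a$ and the absence of (F2), both sets have $\mu_\beta$-measure at least $9/20$.

We claim that a trial of $\beta'=\beta+\Delta$ is accepted whenever $\Lambda(\beta,\beta')\le1/20$. In that case (1.1) gives
$$\mu_{\beta'}(A)\ge\tfrac25,\qquad\mu_{\beta'}(B)\le\tfrac{10}9\mu_\beta(B).$$
Let $W=\mu_\beta(e^{-\Delta(V-a)})$. Then
$$W\mu_{\beta'}(B)=\mu_\beta\big(e^{-\Delta(V-a)}1_B\big)\ge\tfrac78\,\mu_\beta(B).$$
So $W\ge63/80$, and $\mu_\beta(G_{a,\Delta})=W\mu_{\beta'}(A)>3/10$. Without (F2) and (F3), both tests are passed. This proves the claim.

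The bisection ends with $\beta_+=\beta_-+1/R$, and either $\beta_-=1$ or $\beta_+$ was rejected. In the second case, the claim and (1.1) give
$$\Lambda(\beta,\beta_-)>1/20-H/R\ge1/40 .$$
Thus the run does not halt early, and every step but the last covers length at least $1/40$. Finally, (2.4) holds because $\beta_{k+1}$ was accepted and both tests are accurate to $1/20$. ∎

### 2.4. Nonasymptotic convergence results

*Proof of Theorem 1(a) and (b).* We have $R\le41H$, $\rho\le(\delta/(NH))^C$ and $e^{-N/800}\le(\delta/H)^{C/800}$. For $C$ large enough, Lemma 7 gives
$$\mathbb P(\text{fault})+N\omega\rho\le\delta/R^2 .$$
The number of attempted steps is at most $40\Lambda+1$ without a fault, and at most $R$ always. Its first two moments are therefore $O(1+\Lambda)$ and $O((1+\Lambda)^2)$. This proves (a).

By Lemma 8, $\mathbb P(\Omega_1^c)\le\mathbb P(\text{fault})$. Lemmas 4(i) and 6 give
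$$\mathbb P\big(\Omega_1,\ |\Phi_1M_1(f)-\mu_1(f)|>1/N\big)\le N\omega\rho .$$
Hoeffding's inequality, applied conditionally to the last population, yields the concentration bound.

The law of a final particle dominates $u_1\mu_1$. Its total variation distance from $\mu_1$ is thus at most
$$\mu_1\big((1-u_1)_+\big)\le\mathbb P(\Omega_1^c)+\omega\rho\le\delta .\qquad∎$$

### 2.5. Normalizing constants

Run the model with $\delta=1/100$ and the smallest allowed $N$. If it reaches $\beta=1$, put
$$L=\lceil2000\,n/(\gamma\varepsilon^2)\rceil,\qquad m'=\lceil C\gamma^{-1}\log(H/\varepsilon)\rceil .$$
By (2.2),
$$Z=\prod_{k<n}e^{-(\beta_{k+1}-\beta_k)a_k}\,\frac{\mu_{\beta_k}(G_k)}{\mu_{\beta_{k+1}}(V\ge a_k)}. \tag{2.5}$$
Each of these $2n$ integrals has the form $\mu_\beta(g)$ with $g\in\mathcal G$. For each one, start a separate $K_\beta$-chain from the first particle of the population at $\beta$. Discard its first $m'$ states and average $g$ over the next $L$. Substituting these averages in (2.5) defines $\widehat Z$. If the run halts early or an average vanishes, put $\widehat Z=1$.

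*Proof of Theorem 1(c).* The additional cost is at most $2n(L+m')$. The moment bounds of Section 2.4 give the stated expected cost.

Fix deterministic $\beta\in\mathcal T$, $g\in\mathcal G$ and $1\le n\le R$. Let $\bar g$ be the average of $g$ over the first $L$ states of a $K_\beta$-chain, and put
$$f_1(x)=\mathbb E_x[\bar g],\qquad f_2(x)=\mathbb E_x[(\bar g-\mu_\beta(g))^2].$$
Both functions take values in $[0,1]$. We have $\mu_\beta(f_1)=\mu_\beta(g)$, and Lemma 4(iii) gives $\mu_\beta(f_2)\le\varepsilon^2/(4000n)$.

Let $h=\varepsilon^2/(4000R)$ and let $\zeta$ be the first particle at $\beta$. By Lemmas 6 and 4(i),
$$\mathbb P\big(\Omega^\circ_\beta,\ |K_\beta^{m'}f_i(\zeta)-\mu_\beta(f_i)|>h\big)\le2(1-\gamma)^{m'}/h .$$
There are $O(R^4)$ choices of $(\beta,g,n,i)$. For $C$ large enough, with probability at least $0.98$ the run has no fault and none of these deviations occurs.

Condition on such a run. The relative errors $\xi_1,\dots,\xi_{2n}$ of the averages are now independent. By (2.4),
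$$|\mathbb E\xi_j|\le5h\le\frac{\varepsilon^2}{800n},\qquad\mathbb E\xi_j^2\le25\Big(\frac{\varepsilon^2}{4000n}+h\Big)\le\frac{\varepsilon^2}{80n}.$$
Let $s_j=1$ for a numerator of (2.5) and $s_j=-1$ for a denominator. Then
$$\mathbb E\sum_j\xi_j^2\le\frac{\varepsilon^2}{40},\qquad\mathbb E\Big(\sum_js_j\xi_j\Big)^2\le\frac{\varepsilon^2}{40}+\Big(\frac{\varepsilon^2}{400}\Big)^2 .$$
By Markov's inequality, $\sum\xi_j^2\le\varepsilon/4$ and $|\sum s_j\xi_j|\le3\varepsilon/4$ hold together with probability at least $0.85$. On this event $|\xi_j|\le1/2$, so $|\log(1+\xi_j)-\xi_j|\le\xi_j^2$. Hence
$$|\log\widehat Z-\log Z|=\Big|\sum_js_j\log(1+\xi_j)\Big|\le\varepsilon .$$
The overall probability is at least $0.98\times0.85>3/4$. ∎

## 3. Lower bounds

### 3.1. Energy cells

We first construct kernels that have a constant gap and move only between neighboring cells.

**Lemma 9.** *Let $\mu$ be a probability measure and let $\varphi:E\to\{1,\dots,J\}$ satisfy $p_j=\mu(\varphi=j)>0$. Suppose that, for some $j_*\in\{0,\dots,J\}$,*
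$$\mu(\varphi<j)\le p_j/10\quad(j\le j_*),\qquad\mu(\varphi>j)\le p_j/10\quad(j>j_*).$$
*Let $Q$ be the following kernel. From cell $i$, move to each neighboring cell $j$ with probability $\frac14\min(1,p_j/p_i)$, and otherwise stay. Then redraw the state from $\mu$ conditioned on the resulting cell. For $\gamma\le1/40$, the kernel*
$$K=(1-40\gamma)I+40\gamma Q$$
*is reversible for $\mu$ and satisfies* (G).

*Proof.* Reversibility is immediate. In the chain on cells, the stationary flow across the edge $(j,j+1)$ is $F_j=\frac14\min(p_j,p_{j+1})$. We have
$$\min\{\mu(\varphi\le j),\mu(\varphi>j)\}\le1.1\min(p_j,p_{j+1})=4.4\,F_j .$$
Indeed, if $j>j_*$, then $p_{j+1}\le p_j$ and $\mu(\varphi>j)\le1.1p_{j+1}$. The case $j<j_*$ is symmetric. If $j=j_*$, then both $\mu(\varphi\le j)\le1.1p_j$ and $\mu(\varphi>j)\le1.1p_{j+1}$.

Let $S$ be a set of cells of mass at most $1/2$, and fix a median cell. One of $S$ and $S^c$ omits that cell. This set is covered by the sides of the boundary edges of $S$ that lie away from the median, and each such side is the lighter side of its edge. Hence the mass of $S$ is at most $4.4$ times the flow out of $S$.

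Cheeger's inequality [11, Chapter 13] bounds the gap of a reversible chain below by half its squared conductance. Here this is $1/(2\cdot4.4^2)>1/40$. The chain on cells is lazy, so its spectrum is nonnegative. Since $Q$ annihilates functions with mean zero on every cell, it contracts centered functions by $1-1/40$. Thus $K$ contracts them by $1-\gamma$. ∎

Now take any pair $(\mu_0,V)$ with $\Lambda$ large, and let $J=\lfloor\Lambda/8\rfloor$. For $1\le j<J$, choose $b_j$ with $\Lambda(0,b_j)=8j$, and let $v_j$ be a median of $V$ under $\mu_{b_j}$. By (1.2), $\mu_{b_j}(V\le v_{j+1})\le2e^{-8}$, so the $v_j$ strictly decrease. Define
$$\varphi=1+\#\{j:V\le v_j\}\in\{1,\dots,J\}.$$
Writing $s=\Lambda(0,\beta)$, we get from (1.2)
$$\mu_\beta(\varphi>j)\le2e^{s-8j},\qquad\mu_\beta(\varphi\le j)\le2e^{8j-s}\qquad(1\le j<J). \tag{3.1}$$

**Lemma 10.** *For every $\beta$, the pair $(\mu_\beta,\varphi)$ satisfies the assumptions of Lemma 9.*

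*Proof.* For $1\le j\le J$, choose $b_j'$ with $\Lambda(0,b_j')=8j-4$. By (3.1), the sets $\{\varphi<j\}$ and $\{\varphi>j\}$ each have $\mu_{b_j'}$-measure at most $2e^{-4}$. Hence cell $j$ is not null, and at $\beta=b_j'$ the ratios
$$\frac{\mu_\beta(\varphi<j)}{\mu_\beta(\varphi=j)},\qquad\frac{\mu_\beta(\varphi>j)}{\mu_\beta(\varphi=j)}$$
are at most $1/10$. Larger indices correspond to lower energies. So the first ratio is nonincreasing in $\beta$ and the second is nondecreasing. Take $j_*=\#\{j:b_j'\le\beta\}$. ∎

### 3.2. Optimality for every energy

*Proof of Theorem 2(a).* Use the kernels given by Lemmas 9 and 10. Let $Y$ be the largest value of $\varphi$ among the states obtained so far, with $Y=1$ initially. A transition raises $Y$ by at most one, and does so with probability at most $10\gamma$. A draw from $\mu_0$ raises it in expectation by at most $\sum_{j\ge1}2e^{-8j}<1$. Therefore, at the end of the run,
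$$\mathbb E[Y-1]\le10\gamma\,\mathbb E[\text{cost}].$$
By (3.1), $\mu_1(\varphi=J)\ge1-2e^{-8}$. The output thus lies in cell $J$ with probability at least $1/2$. It follows that $\mathbb E[\text{cost}]\ge(J-1)/(20\gamma)$. ∎

*Proof of Theorem 2(b).* By (3.1), $\mu_\beta(|\varphi-s/8|>x+2)\le4e^{-8x}$ for $x\ge0$. Hence there is a universal $C_1$ such that, for all $\beta$ and $t\in[0,1]$,
$$|\mu_\beta(\varphi)-s/8|\le C_1,\qquad0\le\psi_\beta(t):=\log\mu_\beta\big(e^{t(\varphi-\mu_\beta(\varphi))}\big)\le C_1t^2 .$$
Take $t=48\varepsilon/\Lambda$ and $\mu_0'\propto e^{t\varphi}\mu_0$, so that $\mu_\beta'\propto e^{t\varphi}\mu_\beta$. The density bounds follow from $0\le t\varphi\le6\varepsilon$. For $\Lambda_0$ large enough, we have $t\le1$ and
$$\log\frac{Z'}Z=t\big(\mu_1(\varphi)-\mu_0(\varphi)\big)+\psi_1(t)-\psi_0(t)\ge t(\Lambda/8-3C_1)\ge3\varepsilon .$$

Use the kernels $K_\beta(x,\cdot)=(1-\gamma)\delta_x+\gamma\mu_\beta$, and likewise in the second model. We have $\mathrm{KL}(\mu_\beta\,|\,\mu'_\beta)=\psi_\beta(t)$. By convexity of relative entropy, each operation contributes at most $C_1t^2\gamma$ per unit of cost. By the chain rule, the relative entropy between the two laws of the first $k$ operations is at most $C_1t^2\gamma\,\mathbb E[\text{cost}]$, with the expectation taken in the original model.

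Consider the event that the algorithm stops within $k$ operations with an answer within $\varepsilon$ of $\log Z$. As $k\to\infty$, its probability tends to at least $3/4$ in the first model. It stays at most $1/4$ in the second. Data processing gives
$$C_1t^2\gamma\,\mathbb E[\text{cost}]\ge\tfrac12\log3,$$
which is the required bound. ∎

### 3.3. Fixed and monotone schedules

*Proof of Theorem 3(a).* Let $E=[0,H]$, $V(x)=x$ and $\mu_0(dx)\propto e^{\theta x}dx$, with $\theta\in[1/4,3/4]$. Under $\mu_\beta$, the mean distance to one of the endpoints is at most $\min(H,|\beta-\theta|^{-1})$. So (1.3) gives $\Lambda\le2+2\log H$.

At $\beta$, cut $E$ into $\max(1,\lfloor|\beta-\theta|H/3\rfloor)$ equal intervals. Their length satisfies
$$w(\beta,\theta)\le\min(H,6/|\beta-\theta|).$$
If there are several intervals, their masses decrease geometrically from one end, with ratio at most $e^{-3}$. Lemma 9 therefore provides $K_\beta$.

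Let $Y$ be the largest value of $H-V$ among the states obtained. In expectation, a transition at $\beta$ raises $Y$ by at most $80\gamma\,w(\beta,\theta)$, and a draw from $\mu_0$ raises it by at most $4$. Since $\mu_1(V)\le4$, the output has $V\le H/2$ with probability at least $1/2$ when $H\ge32$. Thus
$$H/4\le\mathbb E Y\le4\,\mathbb E[\text{number of draws}]+80\gamma\,\mathbb E\sum_iw(\beta_i,\theta),$$
where the sum runs over the transitions.

The law of the schedule does not depend on $\theta$. For each $\beta$, the average of $w(\beta,\theta)$ over $\theta\in[1/4,3/4]$ is at most $24\log H$. Averaging the last display gives $H/4\le1920\,\gamma\log H\cdot\mathbb E[\text{cost}]$. ∎

*Proof of Theorem 3(b).* Let $E=\{0,H\}$ and $V(x)=x$. For $\theta\in[1/4,7/8]$, take
$$\mu_\beta(\{0\})=\big(1+e^{(\theta-\beta)H}\big)^{-1},\qquad K_\beta(x,\cdot)=(1-\gamma)\delta_x+\gamma\mu_\beta .$$
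Here $\Lambda$ is the total increase of $\mu_\beta(\{0\})$, so $\Lambda\le1$. Also $Z=(1+e^{(\theta-1)H})/(1+e^{\theta H})$. For large $H$ and $\theta\le3/4$, the values of $\log Z$ at $\theta$ and at $\theta+3/H$ differ by more than $2$.

Suppose that the expected cost is at most $B$ in all these models. Stop the algorithm before its cost exceeds $12B$. It still succeeds with probability at least $2/3$. Call an operation a *refresh* if it is a draw from $\mu_0$ or uses the component $\gamma\mu_\beta$ of the kernel. Whatever the refreshes return, their expected number is at most $k=\max(1,12\gamma B)$.

Take $\theta$ uniform on $[1/4,3/4]$. We couple four runs, using the same internal randomness and the same coins to decide which operations are refreshes:

- the two true runs, with parameters $\theta$ and $\theta+3/H$;
- the *sharp* run, in which a refresh at $\beta$ returns $0$ exactly when $\beta>\theta$;
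- the *blank* run, in which every refresh returns $H$.

Let $r=(3+\log(12k))/H$. The sharp and blank runs agree until their first refresh with $\beta\ge\theta-r$. If the sharp run has any refresh in $[\theta-r,\theta+r]$, then by monotonicity this first one lies in that window. The blank run is independent of $\theta$, so this has probability at most $4rk$.

At a refresh outside the window, each true model disagrees with the sharp answer with probability at most $e^{3-Hr}=1/(12k)$. Hence the two true runs coincide with probability at least $5/6-4rk$.

They both succeed with probability at least $1/3$, and they cannot coincide when they do. Therefore $rk\ge1/24$, that is,
$$k\,(3+\log(12k))\ge H/24 .$$
For large $H$ this forces $B\ge cH/(\gamma\log H)$. ∎

## Appendix: the waste-free sampler

The domination argument also closes the gap left in [10, Section 3.2.1]. Let $\nu_{-1},\nu_0,\dots,\nu_T$ be probability measures with $\nu_t=\Psi_{G_t}(\nu_{t-1})$ and $\chi^2(\nu_t\,|\,\nu_{t-1})\le1$. For $t\ge1$, let $K_t$ leave $\nu_{t-1}$ invariant and satisfy (G).

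The waste-free sampler starts with $SL$ independent draws from $\nu_{-1}$, whose occupation measure is $\eta_0$. At time $t\ge1$, it draws $S$ starting points from $\Psi_{G_{t-1}}(\eta_{t-1})$ and extends each into a $K_t$-chain of $L$ states. The occupation measure of all these states is $\eta_t$. It estimates $Z=\prod_{t=0}^T\nu_{t-1}(G_t)$ by $\widehat Z=\prod_{t=0}^T\eta_t(G_t)$.

**Theorem 11.** *If $\varepsilon\in(0,1]$ and $L\ge C(S+\varepsilon^{-2})(T+1)/\gamma$, then $|\widehat Z/Z-1|\le\varepsilon$ with probability at least $3/4$.*

For bounded $S$, the cost is $O(T^2/(\gamma\varepsilon^2))$, which matches the lower bound of [10].

*Proof.* Normalize so that $\nu_{t-1}(G_t)=1$. Put $\xi_t=\eta_t(G_t)-1$ and $h=1/(\gamma L)$. Let $\Omega_0$ be the sure event. Given $\Omega_t$, let $u_t$ be the density of $\mathbb E[1_{\Omega_t}\eta_t]$ with respect to $\nu_{t-1}$, so that $u_0=1$. Let $\Omega_{t+1}$ be the event that $\Omega_t$ holds, that $|\xi_t|\le1/2$, and that no starting point of time $t+1$ lies in $\{u_t>2\}$.

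On $\Omega_t\cap\{|\xi_t|\le1/2\}$, each of these starting points has unnormalized law at most $2G_tu_t\nu_{t-1}$. On $\Omega_{t+1}$, its law is therefore at most $4\nu_t$, and its density has $L^2(\nu_t)$-norm at most $2$.

Let $\mathcal F_t$ be the history up to the choice of the starting points of time $t$, with $\mathcal F_0$ trivial. Summing (G) along a chain, and using Lemma 4(iii), gives
$$\|u_t-\mathbb P(\Omega_t)\|_{L^2(\nu_{t-1})}\le2h,\qquad\mathbb E\big[1_{\Omega_t}|\mathbb E(\xi_t\,|\,\mathcal F_t)|\big]\le2h,\qquad\mathbb E[1_{\Omega_t}\xi_t^2]\le8h .$$
These bounds also hold at $t=0$. On $\{u_t>2\}$ we have $u_t\le2(u_t-\mathbb P(\Omega_t))$. Since $\nu_{t-1}(G_t^2)\le2$, Chebyshev's inequality and Cauchy–Schwarz yield
$$\mathbb P(\Omega_t\setminus\Omega_{t+1})\le32h+2S\,\nu_{t-1}\big(G_tu_t1_{\{u_t>2\}}\big)\le(32+12S)h .$$

Put $x=(T+1)h$, and define $\Omega_{T+1}$ by one extra selection. Splitting $\sum_t1_{\Omega_t}\xi_t$ into a martingale and its conditional means, we obtain
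$$\mathbb P(\Omega_{T+1}^c)\le(32+12S)x,\qquad\mathbb E\Big|\sum_t1_{\Omega_t}\xi_t\Big|\le\sqrt{8x}+2x,\qquad\mathbb E\sum_t1_{\Omega_t}\xi_t^2\le8x .$$
On $\Omega_{T+1}$, we have $|\log(\widehat Z/Z)|\le|\sum_t\xi_t|+\sum_t\xi_t^2$. Since $x\le1/(C(S+\varepsilon^{-2}))$, Markov's inequality shows that, for $C$ large enough, $|\log(\widehat Z/Z)|\le\varepsilon/2$ with probability at least $3/4$. This implies the claim. ∎
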